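# Upper limits on the gravitational-wave amplitude and luminosity of binary neutron star mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper limits on the gravitational-wave emission of neutron star mergers at leading post-Newtonian order, with the hydrodynamics treated exactly. For any equation of state and any flow, the peak amplitude is bounded in terms of the energy of the system and the binding energy of one cold spherical star, $\sqrt{6/5}$ times as massive as the binary. For equal-mass $\Gamma=2$ polytropes this bound is within 2% of the best that the conservation laws allow. A smaller limit holds for sustained emission. We obtain limits on the luminosity in terms of the mass ratio, the tidal parameter and either the frequency or the quadrupole moment. For irrotational or corotating states we also bound the radiated energy by the loss of angular momentum. The limits involve no fitted coefficient. For a fiducial binary of given radius they lie above the numerical relativity values by factors of 1.5–3.

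---

A binary neutron star (BNS) merger is most luminous at kilohertz frequencies, where the gravitational-wave (GW) signal of GW170817 [1] could not be followed. Our knowledge of this stage comes from numerical relativity (NR). From about a hundred binaries, Zappa *et al.* [2] obtained a fit of the peak luminosity in terms of the mass ratio and a tidal parameter, the ceiling $E_{\rm GW}\lesssim0.045M$ on the radiated energy, and a relation between this energy and the remnant's angular momentum. Later work enlarged the samples and refined the fits [3–6]. These results describe the binaries that were simulated and cannot exclude a louder one. The distinction matters, because simulations do not resolve the turbulence in the remnant [7] and several postmerger relations proved less universal than first reported [3]. In this work we derive limits that hold for every flow. They are theorems of Newtonian gravity with quadrupole radiation, so they complement the relativistic fits and do not lower their numerical values.

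For black holes, the area theorem limits the radiated energy independently of the dynamics [8]. For BNSs, energy budgets play a similar role [9–11], but they limit neither the amplitude nor the rate of emission. The closest general result we know is the estimate $Dh\lesssim4K_{\rm ns}\lesssim2M\phi_{\rm int}$ [12,13], where $D$ is the distance, $K_{\rm ns}$ the nonspherical kinetic energy and $\phi_{\rm int}$ the depth of the potential in the source. This is an order-of-magnitude statement. It omits the gravitational stresses, which produce half of the signal of a circular binary, and it requires the potential of the unknown remnant. We replace it by an inequality with a nearly optimal constant, in which the structure of the remnant does not appear.

We consider an isolated, self-gravitating, inviscid fluid of mass $M$, density $\rho$, velocity $\mathbf v$ and pressure $p$, and set $G=c=1$. Shocks, turbulence, local cooling and outflows are allowed, with the ejecta counted as part of the system. The equation of state (EOS) enters through the cold internal energy density $\epsilon_0(\rho)\ge0$, which is a lower bound for the actual one. We write $U=\int\epsilon_0$, $\Pi=\int p$, $K_{ij}=\frac12\int\rho v_iv_j$ and $K=K_{ii}$. For a function $\Psi$ on the unit sphere, with angular average $\langle\Psi\rangle$, let

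$$
W[\Psi]=\frac12\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|}\,\Psi(\mathbf n)\,d^3r\,d^3r',\qquad \mathbf n=\frac{\mathbf r-\mathbf r'}{|\mathbf r-\mathbf r'|}. \tag{1}
$$

The gravitational energy is $-W$, with $W=W[1]$. The largest binding energy of a mass $m$ is

$$
\mathcal B(m)=\sup\Big\{W-U:\ \int\rho=m\Big\}. \tag{2}
$$

We assume that it is finite and attained by a cold spherical star [14,15]. If $R(m)$ is the radius of that star, then $d\mathcal B/dm=m/R(m)$, since mass can be added at the surface.

The binary has masses $M_A\ge M_B$ and symmetric mass ratio $\nu=M_AM_B/M^2$. As in Ref. [2], we use the reduced radiated energy $e=E_{\rm GW}/(\nu M)$ and angular momentum $j=J/(\nu M^2)$. At leading order, radiation reaction only drains $J$ and the total energy $E$. Hence, at all times,

$$
K+U-W\ \le\ E\ \le\ -\mathcal B(M_A)-\mathcal B(M_B)-E_{\rm GW}. \tag{3}
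$$

The orbit may be eccentric. If the stars are initially spinning or hot, their excitation energy is to be subtracted from $E_{\rm GW}$.

Our basic inequalities are stated in terms of $\mathcal B$. For closed forms we assume in addition that $R(m)$ is nondecreasing, as for polytropes with $\Gamma\ge2$, and use $x=M/R_A$. The reference case is $\Gamma=2$, where the radius $R$ is independent of the mass, as is roughly true of neutron stars. Its spherical stars have $W=3U=3m^2/4R$ and $\mathcal B=m^2/2R$. The tidal parameter of Refs. [2,16] is $\kappa_2^T=2(M_B/M_A)(R_A/M)^5k_2^A+(A\leftrightarrow B)$. Since $R_B\le R_A$,

$$
x^5\le\frac{2\bar k\,(1-2\nu)}{\nu\,\kappa_2^T}, \tag{4}
$$

where $\bar k$ is the larger Love number. Newtonian stars have $\bar k\le3/4$, and $\bar k\simeq0.26$ for $\Gamma=2$ [17].

Our main result concerns the amplitude $H=D\,(h_+^2+h_\times^2)^{1/2}$. *For every state of the fluid, every line of sight and every $0<\alpha\le1/2$,*

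$$
H\le\frac2\alpha\left[E+\frac{\mathcal B(\sigma M)}{\sigma}\right],\qquad \sigma^2=1+\frac45\alpha^2. \tag{5}
$$

For comparable masses the relevant value is $\alpha=1/2$, that is, $\sigma^2=6/5$.

The proof starts from the stress form of the quadrupole formula [18]. The moments $I_{ij}=\int\rho\,r_ir_j$ obey the tensor virial identity [19]

$$
\tfrac12\ddot I_{ij}=2K_{ij}+\Pi\,\delta_{ij}-W[n_in_j]. \tag{6}
$$

This uses only the conservation of mass and momentum, so it holds across shocks. An observer on axis 3 sees $Dh_+=\ddot I_{11}-\ddot I_{22}$ and $Dh_\times=2\ddot I_{12}$. At a given instant we orient the other two axes so that $h_\times=0$ and $h_+\le0$. Then

$$
H=4(K_{22}-K_{11})+2W[s],\qquad s=n_1^2-n_2^2. \tag{7}
$$

The unknown shape of the fluid is eliminated by the following inequality. *For any density of mass $M$ and any bounded $\Psi\ge0$,*

$$
W[\Psi]-U\le\frac{\mathcal B(\sigma M)}{\sigma},\qquad\sigma^2=\langle\Psi^3\rangle. \tag{8}
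$$

We use the Riesz rearrangement inequality (Theorem 3.7 of [20]), whose application to anisotropic kernels is known in convex geometry [21]. It states that, for nonnegative $f,k,g$, the integral $\iint f(\mathbf r)k(\mathbf r-\mathbf r')g(\mathbf r')$ does not decrease when each function is replaced by the radially decreasing function whose superlevel sets have the same volumes.

For the kernel $k=\Psi(\mathbf n)/r$, the set $\{k>\tau\}$ has volume $4\pi\langle\Psi^3\rangle/3\tau^3$. The rearranged kernel is therefore $\sigma^{2/3}/r$. Rearranging $\rho$ changes neither $M$ nor $U$, so $W[\Psi]-U\le\sigma^{2/3}W_*-U$, where $W_*$ refers to the rearranged density. Now stretch all lengths by $\sigma^{1/3}$ at fixed density. The mass becomes $\sigma M$, and the two energies become $\sigma^{5/3}W_*$ and $\sigma U$. By Eq. (2), $\sigma(\sigma^{2/3}W_*-U)\le\mathcal B(\sigma M)$, which proves Eq. (8).

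For $\alpha\le1/2$, Eqs. (7) and (3) give

$$
H\le\frac2\alpha K+2W[s]\le\frac2\alpha\Big(E+W[1+\alpha s]-U\Big).
$$

The weight $1+\alpha s$ is positive. Since $\langle s\rangle=\langle s^3\rangle=0$ and $\langle s^2\rangle=4/15$, its cube has average $1+4\alpha^2/5$, and Eq. (5) follows from Eq. (8). The result extends to ideal magnetohydrodynamics. A field $\mathbf b$ adds $\int(b_1^2-b_2^2)/2\pi$ to Eq. (7). This is at most four times the magnetic energy, which can thus be counted with $K$.

When $R(m)$ is nondecreasing, the EOS enters the limit only through the radius of the primary:

$$
H\le Mx\,F(y),\qquad y=1-2\nu\Big(1-\frac ex\Big), \tag{9}
$$

$$
F(y)=\begin{cases}2\big(\sqrt{6/5}-y\big), & y\le\sqrt{5/6},\\[2pt] 2\sqrt{(1-y^2)/5}, & \sqrt{5/6}\le y\le1.\end{cases} \tag{10}
$$

To show this, let $w(m)=1/\sigma-\theta(M_A-m)-\theta(M_B-m)$, with $\sigma\ge1$ and $\theta$ the step function. Below $M_A$ we have $w\le0$ and $R\le R_A$. Above $M_A$ we have $w>0$ and $R\ge R_A$. In both ranges $w/R\le w/R_A$, so

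$$
\frac{\mathcal B(\sigma M)}\sigma-\mathcal B(M_A)-\mathcal B(M_B)=\int_0^{\sigma M}\frac{w\,m\,dm}{R(m)}\le\frac{Mx}2\,(\sigma-1+2\nu). \tag{11}
$$

Taking $\sigma=1$ and using $E\ge-\mathcal B(M)$ shows that $y\le1$. Equations (3), (5) and (11) give $H\le Mx(\sigma-y)/\alpha$. The choice $\alpha=1/2$ yields the first branch of $F$. The choice $\sigma=1/y$, admissible for $y\ge\sqrt{5/6}$, yields the second. Because $y$ grows with $e$, the limit evaluated at one time also holds at all later times.

The limit is nearly optimal. Take a spherical density $\rho_s$ with gravitational energy $-W_s$, and deform it at fixed volume into $\rho_s(\tilde r)$, where $\tilde r^2=(1-\beta^2)^{-1/3}[(1-\beta)r_1^2+(1+\beta)r_2^2+r_3^2]$. This preserves $U$. The autocorrelation of the new density is also a function of $\tilde r$, so the radial integral in Eq. (1) gives

$$
W[\Psi]=c\,W_s,\qquad c=(1-\beta^2)^{1/3}\left\langle\frac{\Psi}{1-\beta s}\right\rangle. \tag{12}
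$$

For $\Psi=1+s/2$ and $\beta=2/3$,

$$
c=\Big(\frac59\Big)^{1/3}\Big[1+\frac79\sum_{k\ge1}\Big(\frac49\Big)^{k-1}\langle s^{2k}\rangle\Big],\qquad\langle s^{2k}\rangle=\frac{(2k-1)!!\,(4k)!!}{(2k)!!\,(4k+1)!!}.
$$

All terms are positive, and the first six give $c>1.0562$. Choose $\rho_s$ to maximize $cW_s-U$, keep the matter cold, and put the remaining energy into motion along axis 2. This state has $H=4[E+\mathcal B(\tilde\sigma M)/\tilde\sigma]$ exactly, with $\tilde\sigma=c^{3/2}>1.0854$ in place of $\sqrt{6/5}\simeq1.0954$.

The construction needs $K=E+W-U\ge0$. For $\Gamma=2$ we have $E=-yMx/2$ and $W-U\ge[\frac34(5/9)^{1/3}-\frac14\sqrt{6/5}]Mx>0.34Mx$, so it suffices that $y\le0.68$. For $y\le0.59$, which includes equal masses with $e\le0.18x$, the state reaches more than 98% of Eq. (9). Fixing the angular momentum does not help, because a vanishing mass far enough away carries any $J$ with vanishing effect on $E$ and $H$. In this range, no argument based only on mass, energy and angular momentum can improve Eq. (9) by more than 2%.

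The second branch of $F$ is asymptotically exact. A $\Gamma=2$ star of mass $M$, at rest and deformed with $\beta\ll1$, has $1-y\simeq\beta^2/10$ and $H\simeq2\beta Mx/5$ by Eq. (12). These values saturate Eq. (9) as $y\to1$.

Steady solutions of the fluid equations also come close to the limit. Consider the incompressible Riemann S-type ellipsoid with axes $2:1:1$, pattern speed $\Omega$ and internal circulation rate $\Lambda$ [19]. Its standard potentials give $W=0.958\,\mathcal B$ and $W[s]=0.177\,\mathcal B$, with $\mathcal B=\mathcal B(M)$. Equation (6) reduces to $\Omega^2+\Lambda^2=4\Omega\Lambda$ and $(\Omega^2+\Lambda^2)(I_{11}-I_{22})=W[s]=2K$. The root with $\Omega>\Lambda$ has $H=(2+\sqrt3)W[s]=0.66\,\mathcal B$ and $E=-0.869\,\mathcal B$. For this energy Eq. (5) gives $H\le0.77\,\mathcal B$.

Emission that lasts for many dynamical times obeys a stronger limit. Suppose that $p\ge\epsilon_0$, which is true if $\Gamma\ge2$, and let $I_\perp=I_{11}+I_{22}$. *Then, for every $0\le\lambda\le1$,*

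$$
H\le(1-\lambda)\ddot I_\perp+4\left[\lambda E+\frac{\mathcal B(\sigma M)}\sigma\right],\qquad 35\sigma^2=5+12\lambda+13\lambda^2+12\lambda^3. \tag{13}
$$

Indeed, $K_\perp=K_{11}+K_{22}$ is bounded in two ways. Equation (3) gives $4K_\perp\le4(E+W-U)$, while Eq. (6) and $\Pi\ge U$ give $4K_\perp\le\ddot I_\perp+2W[1-n_3^2]-4U$. We insert these into $H\le4K_\perp+2W[s]$ with weights $\lambda$ and $1-\lambda$, and find

$$
H\le(1-\lambda)\ddot I_\perp+4\lambda E+4\big(W[\Psi]-U\big),\qquad\Psi=n_1^2+\tfrac\lambda2(1+n_3^2).
$$

Equation (13) follows from Eq. (8) and the averages $\langle n_1^{2k}\rangle=1/(2k+1)$, $\langle n_1^2n_3^2\rangle=1/15$ and $\langle n_1^4n_3^2\rangle=1/35$.

The moment $I_\perp$ does not depend on the orientation of axes 1 and 2. The mean of $\ddot I_\perp$ over a time $T$ is thus $\Delta\dot I_\perp/T$. It vanishes for steady rotation about axis 3, and tends to zero whenever $\dot I_\perp$ stays bounded. Up to this term, the choices $\lambda=0$ and $\lambda=1/4$ bound the mean amplitude for $\Gamma=2$ by

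$$
\overline H\le Mx\,\min\left\{\frac2{\sqrt7},\ \frac6{\sqrt{35}}-\frac y2\right\}, \tag{14}
$$

with $y$ taken at the start of the interval. The first entry does not involve the energy, so no amount of spin or heat can raise it.

The luminosity is $L=\dddot Q_{ij}\dddot Q_{ij}/5$, where $Q_{ij}$ is the traceless part of $I_{ij}$. The dominant $(2,\pm2)$ modes contribute $L_{22}=(\omega^2H^2+\dot H^2)/10$, with $H$ measured on the orbital axis and $\omega$ the instantaneous GW angular frequency. At every maximum of the amplitude, including the moment of merger, Eq. (9) therefore gives

$$
L_{22}\le\tfrac1{10}(M\omega)^2x^2F^2(y). \tag{15}
$$

If the spectrum of the signal is confined to $|\omega|\le\omega_{\max}$, the total luminosity is bounded at all times:

$$
L_{\rm peak}\le\frac2{15}(M\omega_{\max})^2F^2(1-2\nu)\left[\frac{3(1-2\nu)}{2\nu\kappa_2^T}\right]^{2/5}. \tag{16}
$$

Here we use Bernstein's inequality, $\sup|\dot f|\le\omega_{\max}\sup|f|$ for a bounded function with such a spectrum [22]. Applied to $\ddot I_{11}-\ddot I_{22}$ in every fixed frame, it shows that the eigenvalues of $\dddot Q_{ij}$ differ by at most $\omega_{\max}MxF(1-2\nu)$. For a traceless symmetric $3\times3$ matrix, the sum of the squared eigenvalues is at most $2/3$ of the square of their spread. Equation (4) with $\bar k\le3/4$ completes the proof.

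Some information beyond mass and energy is unavoidable here. Add to a star a localized sound wave with $\delta\rho\propto\cos kr_1$ and $v_1\propto\sin kr_1$. At fixed energy, the term $-\int v_1\partial_1p$ in $\dot K_{11}$ grows linearly with $k$, while the gravitational terms stay bounded. The quadrupole luminosity of such states is unbounded.

The frequency can be eliminated when the density pattern rotates steadily with angular velocity $\Omega$, as it approximately does in the inspiral and in a bar-shaped remnant. We assume equatorial symmetry and leave the internal flow arbitrary. If $\Delta I$ is the difference of the principal moments in the orbital plane, then $H=4\Omega^2\Delta I$ and $L=\frac25\Omega^2H^2=H^3/(10\Delta I)$. Let $\delta=\Delta I/(4\nu MR_A^2)$, which equals one for point masses at separation $2R_A$. Then

$$
L\le\frac{a^3x^5}{40\,\nu\delta}\le\frac{\bar k\,(1-2\nu)\,a^3}{20\,\nu^2\,\delta\,\kappa_2^T}, \tag{17}
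$$

where $a=F(y)$. For $\Gamma=2$, $a$ may instead be the minimum in Eq. (14), and equal masses give $L\le0.045/(\delta\kappa_2^T)$. The inverse dependence on the tidal parameter that dominates the fit of Ref. [2] thus appears as a bound on all strongly deformed steady patterns.

To gauge these limits we take the fiducial equal-mass binary of Ref. [2], with $M=2.8M_\odot$, $\kappa_2^T\simeq184$ and $L_{\rm peak}\simeq1.9\times10^{55}\,{\rm erg\,s^{-1}}$. The 15H EOS has nearly this tidal parameter and $R=13.7$ km [3], so $x\simeq0.30$. At merger, published fits give $e\simeq0.054$ and $M\omega\simeq0.13$ [16], hence $y\simeq0.59$, and $H\simeq0.15M$ [5]. Equations (9) and (14) give $H\lesssim0.30M$ and $\overline H\lesssim0.22M$. Equation (15) gives $L_{22}\lesssim5.7\times10^{55}\,{\rm erg\,s^{-1}}$, and the first form of Eq. (17), with $\Gamma=2$ and $\delta=1$, gives $L\lesssim3.4\times10^{55}\,{\rm erg\,s^{-1}}$. An ordinary merger therefore already reaches half of the largest amplitude available to any Newtonian flow of the same mass and energy. The forms written with $\kappa_2^T$ are looser, because relativistic Love numbers are smaller than Newtonian ones.

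The total energy is limited by the condition $y\le1$, which is the elementary binding-energy budget (cf. [9]),

$$
E_{\rm GW}\le M_AM_B/R_A. \tag{18}
$$

For the fiducial binary this is $0.21M_\odot$, against the empirical ceiling of $0.126M_\odot$ [2]. Equation (9) adds that the amplitude must fall at least as the square root of the unspent budget when this limit is approached.

Finally, we relate the emission to the angular momentum, taking $\Gamma=2$. Suppose that GWs drive the system through steady patterns that are irrotational or corotating. Then any two successive stages satisfy

$$
e_2-e_1\le\frac{x}{2\sqrt3\,\nu}\ln\frac{j_1}{j_2}, \tag{19}
$$

and at each stage

$$
L\le\frac{72}{6125}\,\frac{x^4}{\nu^2j^2}. \tag{20}
$$

For a steady pattern the continuity equation reads $\nabla\cdot[\rho(\mathbf v-\boldsymbol\Omega\times\mathbf r)]=0$. Hence $2K-\Omega J=\int\rho\,\mathbf v\cdot(\mathbf v-\boldsymbol\Omega\times\mathbf r)$ vanishes if $\mathbf v$ is a gradient, and also if $\mathbf v=\boldsymbol\Omega\times\mathbf r$. The trace of Eq. (6), together with Eq. (8) for $\Psi=1/3$, gives

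$$
\Omega J=2K=W-3\Pi\le3\big(W[1/3]-U\big)\le\frac{Mx}{2\sqrt3}.
$$

The waves carry $dE_{\rm GW}=-\Omega\,dJ$, a relation already used for remnants in Refs. [10,23]. Integrating it gives Eq. (19).

For Eq. (20), the case $\lambda=0$ above gives $H\le4(W[n_1^2]-U)$. Adding $8K\le4W-12U$ and using Eq. (8),

$$
H+8K\le16\Big(W\big[\tfrac14(1+n_1^2)\big]-U\Big)\le8\sqrt{3/70}\;Mx.
$$

Since $32KH\le(H+8K)^2$, we have $KH\le3M^2x^2/35$. Inserting this into $L=\frac85(KH/J)^2$ proves Eq. (20).

For the fiducial binary the coefficient in Eq. (19) is $0.35$, while the empirical curve of Ref. [2] has $-de/d\ln j\approx0.3$ at $j=3$. The agreement is only suggestive, because simulated remnants are relativistic and carry vorticity. More generally, relativistic corrections to our limits are expected to be of relative order $x$, and collapse to a black hole lies outside their scope. Extending Eq. (5) to full general relativity remains open.
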